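\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\numberwithin{equation}{section}
\newcommand{\C}{{\cal C}}

\begin{document}

\title{\bf Global identifiability of copula models\\ for dependent censoring}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a survival time $T$ be right censored by a time $C$ that depends on $T$ through a copula with unknown parameter. Czado and Van Keilegom gave sufficient conditions for identifiability when both margins are parametric. For several common models their conditions fail, or hold only on part of the parameter space. We settle the question for all the families they consider. Take a Frank, Gaussian, Clayton or Gumbel copula, possibly rotated, and let each margin be log-normal, Weibull, log-logistic or log-Student-$t$. We prove that the model is identified on its whole parameter space, with one exception: the survival Gumbel copula with two Weibull margins of equal shape. The main tool is a comparison theorem for copulas that need not be Archimedean. We then ask whether one margin can be left unspecified. When the other margin is Weibull or log-normal, we determine exactly for which of these copulas the answer is yes. For the Gaussian copula it is no. Finally, one parametric margin identifies a nonparametric Archimedean survival copula, provided the generator has nonzero slope at one. No covariates are used.
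\end{abstract}

\section{Introduction}\label{sect1}

In a survival study, the event that ends the follow-up of a patient is often related to the event of interest. A patient may withdraw because of poor health, or die of a disease with the same risk factors. The survival time $T$ and the censoring time $C$ are then dependent, and by Tsiatis (1975) their joint law cannot be recovered without a model. If the copula is known, the margins are identified (Zheng and Klein, 1995; Rivest and Wells, 2001). Particular parametric laws were treated by N\'adas (1971), Basu and Ghosh (1978) and Emoto and Matthews (1990).

Czado and Van Keilegom (2021), henceforth CVK, proposed a general approach to parametric margins combined with a copula whose parameter is unknown. We cite their results by the numbering of the arXiv version. Their main theorem has two conditions. Condition (C1) asks that each marginal density be recognizable from its tails. Condition (C2) asks that both conditional distribution functions of the copula tend to zero at an end of the time axis. For the Gaussian copula they verify (C2) locally for log-normal margins, and report numerical evidence for Weibull margins. For the Clayton copula (C2) fails, and their separate theorem requires $F_T/F_C$ to tend to $0$ or $\infty$ at the origin. Conditions of this type underlie the later extensions to Cox models, quantile regression and cure models (Deresa and Van Keilegom, 2024; D'Haen et al., 2024; Delhelle et al., 2026).

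A second line of work leaves one margin free and takes the copula to be Archimedean. Schwarz et al.\ (2013) assumed that the other margin is known and that the observed time is independent of the censoring indicator, and they asked whether this independence can be weakened. Wang (2023) treated an exponential margin. Lo and Wilke (2022) allowed a general parametric margin, with a one-parameter family of survival copulas whose generators have nonzero slope at one. Nonparametric copulas have been identified with the help of covariates (Heckman and Honor\'e, 1989; Tedesco, 2026).

In this paper we replace (C2) by an ordering property of the copula family, which does not involve the margins and which holds for all the copulas studied by CVK. Under this property, two models that produce the same data must have stochastically ordered margins. This leads to a complete answer for the parametric families of CVK, with no restriction on the parameter space (Theorem \ref{class}). It is natural to hope that one parametric margin is always enough. We show that this is false, and we find the exact list of copulas for which it is true when that margin is Weibull or log-normal (Theorem \ref{semi}). We also remove the parametric assumption on the generator from the result of Lo and Wilke (Theorem \ref{gen}).

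Section \ref{sect2} fixes the notation. The general conditions and the parametric classification are in Section \ref{sect3}, and Section \ref{sect4} treats nonparametric margins and generators. Section \ref{sect5} lists consequences and open problems. All proofs are in the Appendix.

\section{Model, notation and definitions}\label{sect2}

We observe $Y=\min(T,C)$ and $\Delta=I(T\le C)$. The times $T$ and $C$ are positive and finite, with continuous distribution functions $F$ and $G$, and $P(T\le t,C\le c)=\C(F(t),G(c))$ for a copula $\C$. We write $\bar F=1-F$, and $f$ for the density of $F$ when it exists. For $(U,V)$ with law $\C$, let
\begin{gather*}
K(u,v)=P(U>u,V>v),\\
p(u,v)=P(V>v\mid U=u),\qquad q(u,v)=P(U>u\mid V=v).
\end{gather*}
Thus $1-p$ and $1-q$ are the functions $h_{C|T}$ and $h_{T|C}$ of CVK, and $K(u,v)=\int_u^1p(s,v)\,ds$. We call $\C$ \emph{regular} if it has a density, $p$ is continuous on $(0,1)\times[0,1]$ and strictly decreasing in $v$, and the same holds for $q$ with $u$ and $v$ interchanged. The copula has \emph{no lower tail dependence} if $\C(u,u)=o(u)$ as $u\to0$.

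The law of $(Y,\Delta)$ is described by the two functions
\begin{equation}\label{obs}
\begin{aligned}
S(t)&=P(Y>t)=K(F(t),G(t)),\\
H(t)&=P(Y\le t,\Delta=1)=\int_0^t p(F(s),G(s))\,dF(s).
\end{aligned}
\end{equation}
With $F_Y=1-S$, and since $F(t)-H(t)=P(C<T\le t)$, we have
\begin{equation}\label{bounds}
\max(F,G)\le F_Y\le F+G,\qquad 0\le F-H\le \C(F,G).
\end{equation}
Two triples $(\C_j,F_j,G_j)$, $j=1,2$, are \emph{equivalent} if they give the same $S$ and $H$. A model is \emph{identified at} one of its triples if no other triple of the model is equivalent to it. It is \emph{identified} if this holds at every triple.

In the \emph{parametric model}, $\C\in\{\C_\theta:\theta\in\Theta\}$, and $F$ and $G$ range over parametric families of distribution functions that are strictly increasing on $[0,\infty)$. In the \emph{semiparametric model}, $G$ is instead an arbitrary continuous distribution function. The roles of $T$ and $C$ can be interchanged throughout, so our results also cover a nonparametric law for $T$ with a parametric law for $C$.

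The \emph{standard copula families} are the following ten. The first is the Gaussian family, $\theta\in(-1,1)$. The next three are the Frank ($\theta\in\mathbb R$), Clayton ($\theta\ge0$) and Gumbel ($\theta\ge1$) families. They have the form $\psi^{-1}(\psi(u)+\psi(v))$ with, respectively,
$$\psi(u)=-\log\frac{e^{-\theta u}-1}{e^{-\theta}-1},\qquad \psi(u)=u^{-\theta}-1,\qquad \psi(u)=(-\log u)^\theta,$$
where $\theta=0$ means independence. The remaining six are the rotations of the Clayton and Gumbel families by $90$, $180$ and $270$ degrees, that is, the laws of $(1-U,V)$, $(1-U,1-V)$ and $(U,1-V)$. In particular, Gumbel(180) is the survival Gumbel family. All these copulas are regular.

The \emph{standard marginal families} are the laws of $\exp(\mu+\sigma\varepsilon)$, with $\mu\in\mathbb R$ and $\sigma>0$, where $\varepsilon$ is normal, minimum extreme value, logistic, or Student-$t$ with unknown degrees of freedom $\nu>0$. The second and third are the Weibull and log-logistic families, whose survival functions we write as $\exp(-\lambda t^\rho)$ and $(1+\lambda t^\rho)^{-1}$.

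\section{Identifiability}\label{sect3}

Some condition on the way $\C_\theta$ varies with $\theta$ is unavoidable. Consider
$$\C_\theta(u,v)=uv+\theta\,uv(1-u)(1-v)(u-v)^2$$
for small $|\theta|$, with Weibull margins. Conditions (C1) and (C2) hold, yet \eqref{obs} does not depend on $\theta$ when $F=G$. (Schwarz et al., 2013, use a similar perturbation.) The last step of the proof of Theorem 3.1 in CVK therefore needs an additional hypothesis. The following order supplies one.

For regular copulas, write $\C_1\prec\C_2$ if, for all $u,v_1,v_2\in(0,1)$,
\begin{equation}\label{order}
K_1(u,v_1)\ge K_2(u,v_2)\quad\Longrightarrow\quad p_1(u,v_1)>p_2(u,v_2).
\end{equation}
This is a strict order of the right-tail type studied by Av\'erous and Dortet-Bernadet (2000). It follows from a strict form of the ``more stochastically increasing'' order (Yanagimoto and Okamoto, 1969; Fang and Joe, 1992), which Han and Vytlacil (2017) used to identify bivariate probit models.

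\begin{Theorem}\label{comp}
Let $(\C_1,F_1,G_1)$ and $(\C_2,F_2,G_2)$ be equivalent, with regular copulas and with $F_1,F_2$ strictly increasing on $[0,\infty)$. Let $\tau\le\infty$ be the right endpoint of the law of $Y$.
\begin{itemize}
\item[(i)] If $\C_1=\C_2$, then $G_1=G_2$, and $F_1=F_2$ on $[0,\tau)$.
\item[(ii)] If $\C_1\prec\C_2$, then $F_1\le F_2$ on $[0,\tau)$, and $F_1(t)<F_2(t)$ whenever $0<G_1(t)<1$.
\end{itemize}
\end{Theorem}

Part (i) is essentially the theorem of Zheng and Klein (1995). For Archimedean survival copulas, the monotonicity in (ii) comes from the closed formula of Rivest and Wells (2001); see also Lo and Wilke (2022). Our proof needs no such formula. In an ordered family, one known margin thus determines the copula and the other margin, without the independence of $Y$ and $\Delta$ assumed by Schwarz et al.\ (2013).

It remains to identify one margin. We use the following conditions.
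\begin{itemize}
\item[(D1)] The copulas $\C_\theta$ are regular. Any two distinct parameter values can be labelled so that $\C_{\theta_1}\prec\C_{\theta_2}$, both as written and after interchanging $U$ and $V$.
\item[(D2)] If $F_1$ and $F_2$ are distinct members of the marginal family, then $1$ is not a limit point of $F_1(t)/F_2(t)$ as $t\to0$.
\end{itemize}

\begin{Theorem}\label{ident}
Suppose that (D1) holds and that the family of $F$ satisfies (D2).
\begin{itemize}
\item[(i)] If the family of $G$ also satisfies (D2) and no $\C_\theta$ has lower tail dependence, then the parametric model is identified.
\item[(ii)] The semiparametric model is identified at $(\C_\theta,F,G)$ in each of these cases:
\begin{itemize}
\item[(a)] every copula of the family has $p(u,v)\to1$ as $(u,v)\to(0,0)$;
\item[(b)] no copula of the family has lower tail dependence, and\\ $\limsup_{t\to0}F(t)/G(t)>0$;
\item[(c)] $\limsup_{t\to0}F(t)/G(t)=\infty$.
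\end{itemize}
\end{itemize}
\end{Theorem}

No hypothesis of part (i) links the copula to the margins. Moreover, under (D1) either half of (C2), together with (C1), is already enough: the limit argument of CVK identifies one margin, and Theorem \ref{comp} gives the rest.

Condition (D2) holds for the Weibull and log-logistic families, where $F(t)\sim\lambda t^\rho$. It also holds for the log-normal family, where $F_1/F_2$ tends to $0$ or $\infty$. It fails for the log-Student-$t$ family. So does (C1), contrary to Theorem 3.2 of CVK, because the ratio of two such densities that differ only in $\mu$ tends to one at both ends.

\begin{Lemma}\label{fam}
The ten standard copula families satisfy (D1). The condition in Theorem \ref{ident}(ii)(a) holds for the Frank, Clayton(90), Clayton(180), Clayton(270), Gumbel(90) and Gumbel(270) families. These six families, and the Gaussian and Gumbel families, have no lower tail dependence.
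\end{Lemma}

Theorem \ref{ident} and Lemma \ref{fam} leave out the Clayton and Gumbel(180) copulas and the log-Student-$t$ margins. Our main result covers these as well.

\begin{Theorem}\label{class}
Consider the parametric model with any standard copula family and any two standard marginal families, not necessarily the same, and with all parameters unrestricted. The model is identified, unless the copula is Gumbel(180) and both margins are Weibull.

In that model, two distinct triples are equivalent if and only if $\bar F_j(t)=\exp(-\lambda_jt^\rho)$ and $\bar G_j(t)=\exp(-\kappa_jt^\rho)$, $j=1,2$, with one common shape $\rho$, and
\begin{equation}\label{exc}
(\lambda_1^{\theta_1}+\kappa_1^{\theta_1})^{1/\theta_1}=(\lambda_2^{\theta_2}+\kappa_2^{\theta_2})^{1/\theta_2},\qquad (\lambda_1/\kappa_1)^{\theta_1}=(\lambda_2/\kappa_2)^{\theta_2}.
\end{equation}
For the unrotated Clayton family, identifiability also holds on the full range $\theta\in[-1,\infty)$.
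\end{Theorem}

Of the $160$ combinations, $159$ are therefore globally identified. The special role of equal shapes in bivariate Weibull models is classical (cf.\ Emoto and Matthews, 1990), and the theorem shows that there is no other obstruction. It also shows that the choice between a copula and its survival version can matter: with Weibull margins, Gumbel is identified and Gumbel(180) is not.

\section{Nonparametric margins and generators}\label{sect4}

The side conditions in Theorem \ref{ident}(ii) cannot simply be dropped. For the two marginal families used in the data analysis of CVK, we can say exactly when they are needed.

\begin{Theorem}\label{semi}
Let $F$ range over the Weibull family or over the log-normal family, and let $G$ be an arbitrary continuous distribution function. The table states whether the semiparametric model is identified.
\begin{center}\upshape
\begin{tabular}{lcc}
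\hline
Copula family & $F$ Weibull & $F$ log-normal\\
\hline
Frank; Clayton(90), (180), (270); Gumbel(90), (270) & yes & yes\\
Gumbel & no & yes\\
Gaussian; Clayton; Gumbel(180) & no & no\\
\hline
\end{tabular}
\end{center}
In each negative case, some triple with dependent censoring is equivalent to a triple with independent censoring and a different $F$. For the Gaussian and Clayton families this happens for every $\theta>0$.
\end{Theorem}

The positive entries for Frank and Clayton(180) are essentially those of Lo and Wilke (2022). The Gaussian entry shows that the classical identifiability of the bivariate log-normal law is lost when one margin is freed. By Theorem \ref{ident}(ii)(b), this can only happen when $F(t)/G(t)\to0$ as $t\to0$, that is, when censoring dominates at the origin.

For Archimedean survival copulas, the parametric form of the copula can be dropped too. Let $\Psi$ be the set of convex, strictly decreasing, continuously differentiable functions $\psi$ on $(0,1]$ with $\psi(1)=0$, $\psi(0+)=\infty$ and $\psi'(1)<0$.

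\begin{Theorem}\label{gen}
Let $P(T>t,C>c)=\psi^{-1}\{\psi(\bar F(t))+\psi(\bar G(c))\}$, where $\psi\in\Psi$ is unknown, $F$ belongs to a family of strictly increasing distribution functions satisfying (D2), and $G$ is any continuous distribution function with $G(t)>0$ for all $t>0$. Then the law of $(Y,\Delta)$ determines $F$, $G$ and the copula.
\end{Theorem}

By \eqref{exc}, the condition $\psi'(1)<0$ cannot be omitted. The first step of the proof is the limit argument of CVK and of Lo and Wilke (2022). The second is the iteration that Tedesco (2026) applies to two covariate groups; here the identified margin takes the place of the second group.

\section{Discussion and open problems}\label{sect5}

Theorem \ref{class} covers all the copula models that CVK simulate or fit to their cancer data. Under correct specification it gives the uniqueness of the Kullback--Leibler minimizer, which their consistency theorem assumes through the conditions of White (1982). For the ten standard families, $S$ and $H$ are real analytic on $(0,\infty)$. The classification is therefore unchanged if they are known only on a bounded interval, as under independent administrative censoring. It can also be applied conditionally on covariates.

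Our semiparametric results are not complete. For a log-logistic margin, Theorem \ref{ident} gives the first row of the table in Theorem \ref{semi}, but we have not decided the other rows. Nor have we classified the semiparametric models with a log-Student-$t$ margin. Finally, we have not studied estimation. The rate at which the generator in Theorem \ref{gen} can be estimated would be of particular interest.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt\parsep=1pt}
\item Av\'erous, J. and Dortet-Bernadet, J.-L. (2000). LTD and RTI dependence orderings. \emph{Canad. J. Statist.} 28, 151--157.
\item Basu, A.P. and Ghosh, J.K. (1978). Identifiability of the multinormal and other distributions under competing risks model. \emph{J. Multivariate Anal.} 8, 413--429.
\item Czado, C. and Van Keilegom, I. (2021). Dependent censoring based on copulas. arXiv:2104.06872. Published as: Dependent censoring based on parametric copulas, \emph{Biometrika} 110 (2023), 721--738.
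\item Delhelle, M., El Ghouch, A. and Van Keilegom, I. (2026). Copula based dependent censoring in cure models with covariates. arXiv:2608.26212.
\item Deresa, N.W. and Van Keilegom, I. (2024). Copula based Cox proportional hazards models for dependent censoring. \emph{J. Amer. Statist. Assoc.} 119, 1044--1054.
\item D'Haen, M., Van Keilegom, I. and Verhasselt, A. (2024). Quantile regression under dependent censoring with unknown association. arXiv:2410.05069.
\item Emoto, S.E. and Matthews, P.C. (1990). A Weibull model for dependent censoring. \emph{Ann. Statist.} 18, 1556--1577.
\item Fang, Z. and Joe, H. (1992). Further developments on some dependence orderings for continuous bivariate distributions. \emph{Ann. Inst. Statist. Math.} 44, 501--517.
\item Han, S. and Vytlacil, E.J. (2017). Identification in a generalization of bivariate probit models with dummy endogenous regressors. \emph{J. Econometrics} 199, 63--73.
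\item Heckman, J.J. and Honor\'e, B.E. (1989). The identifiability of the competing risks model. \emph{Biometrika} 76, 325--330.
\item Lo, S.M.S. and Wilke, R.A. (2022). A single risk approach to the semiparametric copula competing risks model. arXiv:2205.06087.
\item N\'adas, A. (1971). The distribution of the identified minimum of a normal pair determines the distribution of the pair. \emph{Technometrics} 13, 201--202.
\item Rivest, L.-P. and Wells, M.T. (2001). A martingale approach to the copula-graphic estimator for the survival function under dependent censoring. \emph{J. Multivariate Anal.} 79, 138--155.
\item Schwarz, M., Jongbloed, G. and Van Keilegom, I. (2013). On the identifiability of copulas in bivariate competing risks models. arXiv:1301.2212.
\item Tedesco, L. (2026). Nonparametric identification and estimation of Archimedean copula models for dependent censoring with one excluded covariate. arXiv:2612.01374.
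\item Tsiatis, A. (1975). A nonidentifiability aspect of the problem of competing risks. \emph{Proc. Nat. Acad. Sci. USA} 72, 20--22.
\item Wang, A. (2023). The identifiability of copula models for dependent competing risks data with exponentially distributed margins. \emph{Statist. Sinica} 33, 983--1001.
\item White, H. (1982). Maximum likelihood estimation of misspecified models. \emph{Econometrica} 50, 1--25.
\item Yanagimoto, T. and Okamoto, M. (1969). Partial orderings of permutations and monotonicity of a rank correlation statistic. \emph{Ann. Inst. Statist. Math.} 21, 489--506.
\item Zheng, M. and Klein, J.P. (1995). Estimates of marginal survival for dependent competing risks based on an assumed copula. \emph{Biometrika} 82, 127--138.
\end{list}}

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{equation}{0}
\setcounter{Lemma}{0}

\noindent{\bf Proof of Theorem \ref{comp}.}
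In both cases (i) and (ii) we have, for $u\in(0,1)$ and $v_1,v_2\in[0,1]$,
\begin{equation}\label{weak}
K_1(u,v_1)\ge K_2(u,v_2)\quad\Longrightarrow\quad p_1(u,v_1)\ge p_2(u,v_2).
\end{equation}
If $v_1,v_2\in(0,1)$, this is \eqref{order} in case (ii), and it follows from monotonicity in $v$ in case (i). If $v_1=0$ or $v_2=1$, it is trivial. If $v_1=1$ the premise forces $v_2=1$, and if $v_2=0$ it forces $v_1=0$.

Let $Q_j=F_j^{-1}$ and $\gamma_j=G_j\circ Q_j$ on $[0,1)$. By \eqref{obs},
$$A_j(u):=H(Q_j(u))=\int_0^up_j(s,\gamma_j(s))\,ds,\qquad S(Q_j(u))=K_j(u,\gamma_j(u)).$$
Each $A_j$ is continuously differentiable on $(0,1)$. If $A_2(u)>A_1(u)$, then $Q_2(u)>Q_1(u)$, so that $K_1(u,\gamma_1(u))\ge K_2(u,\gamma_2(u))$. By \eqref{weak}, $A_2'(u)\le A_1'(u)$. Thus $A_2-A_1$ vanishes at $0$ and has a nonpositive derivative wherever it is positive. It follows that $A_2\le A_1$.

By regularity, $\tau=\inf\{t:G_j(t)=1\}$ for both $j$, and $H$ is strictly increasing on $[0,\tau)$. For $t<\tau$ and $u=F_2(t)$ we have $H(t)=A_2(u)\le A_1(u)=H(Q_1(u))$. Hence $t\le Q_1(u)$, that is, $F_1(t)\le F_2(t)$.

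In case (i), symmetry gives $F_1=F_2$ on $[0,\tau)$. Then $G_1=G_2$, because $K$ is strictly decreasing in $v$.

In case (ii), suppose that $F_1(t)=F_2(t)=u$ and $0<G_1(t)<1$. Then $K_2(u,G_2(t))=K_1(u,G_1(t))\in(0,1-u)$, so $0<G_2(t)<1$, and \eqref{order} gives $A_1'(u)>A_2'(u)$. This is impossible, since the nonnegative function $A_1-A_2$ vanishes at the interior point $u$. \hfill$\Box$

\bigskip\noindent{\bf Proof of Theorem \ref{ident}.}
We begin with (ii). Let $(\C_{\theta^*},F^*,G^*)$ be equivalent to $(\C_\theta,F,G)$. It suffices to show that $F^*/F\to1$ along some sequence $t\to0$. Indeed, (D2) then gives $F^*=F$, Theorem \ref{comp}(ii) and (D1) give $\theta^*=\theta$, and Theorem \ref{comp}(i) gives $G^*=G$.

In case (a), \eqref{obs} shows that $F\sim H\sim F^*$ as $t\to0$. In case (b), \eqref{bounds} gives $0\le F-H\le\C_\theta(F_Y,F_Y)=o(F_Y)$, and likewise for $F^*$. So $F^*-F=o(F_Y)$, while $F_Y\le F+G=O(F)$ along a sequence. In case (c), \eqref{bounds} gives $F-G\le H\le F^*\le F_Y\le F+G$, and $G=o(F)$ along a sequence.

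For (i), at least one of $F/G$ and $G/F$ has a positive upper limit at $0$. Apply (ii)(b), interchanging $T$ and $C$ if necessary. \hfill$\Box$

\bigskip\noindent{\bf Proof of Lemma \ref{fam}.}
Put $h=1-p$. For the four unrotated families, we claim that $\partial h/\partial u$, expressed as a function of $(u,h,\theta)$, is strictly decreasing in $\theta$. Direct differentiation gives
\begin{align*}
\text{Gaussian:}\quad&\frac{\partial h}{\partial u}=-\frac{\theta}{\sqrt{1-\theta^2}}\,\frac{\phi(\Phi^{-1}(h))}{\phi(\Phi^{-1}(u))},\\
\text{Frank:}\quad&\frac{\partial h}{\partial u}=-\theta h(1-h),\\
\text{Clayton:}\quad&\frac{\partial h}{\partial u}=-\frac{1+\theta}{u}\,h\,\big(1-h^{\theta/(1+\theta)}\big),
\end{align*}
where $\phi$ and $\Phi$ are the standard normal density and distribution function. The claim is clear in these three cases.

For the Gumbel family, put $L=-\log u$, $w=-\log v$ and $n=\{1+(w/L)^\theta\}^{1/\theta}$. Let $D=-L\,\partial/\partial L=Lu\,\partial/\partial u$. Then $Dn=n-n^{1-\theta}$ and
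\begin{equation}\label{gum}
\begin{gathered}
h=e^{-B},\qquad B=L(n-1)+(\theta-1)\log n,\\
DB=L(1-n^{1-\theta})+(\theta-1)(1-n^{-\theta}).
\end{gathered}
\end{equation}
We must show that $DB$ increases strictly with $\theta$ when $L$ and $B$ are fixed. It vanishes for $\theta=1$. For $k=\theta-1>0$ and $m=k\log n>0$,
$$B=L(e^{m/k}-1)+m,\qquad DB=L(1-e^{-m})+k(1-e^{-m-m/k}).$$
The first equation shows that $m$ increases with $k$. The second expression is positive and increasing in $m$, and its partial derivative in $k$ is $1-e^{-m-m/k}(1+m/k)>0$. This proves the claim.

Now let $\theta_1<\theta_2$ and fix $v_1,v_2\in(0,1)$. By the claim, the function $u\mapsto p_2(u,v_2)-p_1(u,v_1)$ has a positive derivative at each of its zeros. If it is nonnegative at $u$, it is therefore positive on $(u,1)$, and integration gives $K_2(u,v_2)>K_1(u,v_1)$. This is \eqref{order}.

Reflecting $U$ or $V$ reverses the sign of the derivative at the zeros. So the rotation by $180$ degrees is ordered in the same direction, and those by $90$ and $270$ degrees in the opposite direction. Interchanging $U$ and $V$ swaps the latter two rotations and leaves the other families unchanged. Hence (D1) holds.

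The Frank and Clayton(180) densities are bounded near $(0,0)$, so $h\to0$ there. For the rotations by $90$ and $270$ degrees, $h$ is nondecreasing in $u$, so $h(u,v)\le h(1/2,v)\to0$ for $u\le1/2$. In these six cases, $\C(u,u)=\int_0^uh(s,u)\,ds=o(u)$. For the Gumbel copula, $\C(u,u)=u^{2^{1/\theta}}=o(u)$. For the Gaussian copula, considering the sum of the two normal scores gives $\C(\Phi(x),\Phi(x))\le\Phi(x\sqrt{2/(1+\theta)})=o(\Phi(x))$ as $x\to-\infty$. \hfill$\Box$

\bigskip\noindent{\bf Proof of Theorem \ref{class}.}
Consider two distinct equivalent triples. Here $\tau=\infty$, so Theorem \ref{comp}(i) shows that $\theta_1\ne\theta_2$. Label the triples as in (D1). Applying Theorem \ref{comp}(ii) to each margin gives $F_1<F_2$ and $G_1<G_2$ on $(0,\infty)$.

Two members of a standard marginal family cross if their values of $\nu$ differ, and also if these agree but their values of $\sigma$ differ. Hence $F_1$ and $F_2$ differ only in $\mu$, and so do $G_1$ and $G_2$. By \eqref{bounds},
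\begin{equation}\label{fre}
\max(F_2,G_2)\le F_1+G_1.
\end{equation}
Put $x=\log t$. We distinguish three cases.

\medskip\emph{Case 1: exactly one margin is log-Student-$t$.} Say it is $F$. As $x\to-\infty$, the difference $F_2-F_1$ is of exact order $|x|^{-\nu-1}$, whereas $G_1=O(e^{cx})$ for some $c>0$. This contradicts \eqref{fre}.

\medskip\emph{Case 2: neither margin is log-Student-$t$.} By Theorem \ref{ident}(i) and Lemma \ref{fam}, the copula is Clayton or Gumbel(180). As $t\to0$, the ratios $F_2/F_1$ and $G_2/G_1$ have limits in $(1,\infty]$, and the limit is infinite for a log-normal margin. So \eqref{fre} rules out two log-normal margins. It also rules out that $F_1/G_1$ tends to $0$ or $\infty$. Consequently each margin is Weibull or log-logistic, and the two margins have the same shape $\rho$. Put $s=t^\rho$, and let $\lambda_1<\lambda_2$ and $\kappa_1<\kappa_2$ be the rates of $F_j$ and $G_j$.

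For Gumbel(180), the cumulative hazards satisfy $\Lambda_Y=(\Lambda_T^\theta+\Lambda_C^\theta)^{1/\theta}$, and the cause-specific hazard of $T$ is
\begin{equation}\label{csh}
H'/S=\Lambda_T'\,(\Lambda_T/\Lambda_Y)^{\theta-1}.
\end{equation}
Let $s\to\infty$. If both margins are log-logistic, then $\Lambda_Y/\log s\to2^{1/\theta_j}$, which forces $\theta_1=\theta_2$. If only one is Weibull, say $F$, then $\Lambda_Y/s\to\lambda_j$, which forces $\lambda_1=\lambda_2$. Both conclusions are false, so both margins are Weibull. In that case $\Lambda_Y=(\lambda^\theta+\kappa^\theta)^{1/\theta}s$, and \eqref{csh} gives $H=F_Y\,\lambda^\theta/(\lambda^\theta+\kappa^\theta)$. Equivalence is thus the same as \eqref{exc}. These equations have a solution $(\lambda_2,\kappa_2)$ for every $\theta_2\ge1$, so this model is not identified.

For the Clayton copula, the density is continuous at $(1,1)$ with value $1+\theta$. Therefore
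\begin{equation}\label{clay}
S\sim(1+\theta)\,\bar F\bar G\qquad(t\to\infty).
\end{equation}
If one margin is Weibull, then $\bar F_2\bar G_2/(\bar F_1\bar G_1)\to0$, which contradicts \eqref{clay}.

So both margins are log-logistic. Put $r=1/s$ and, omitting the index $j$, write $F=(1+\alpha r)^{-1}$ and $G=(1+\beta r)^{-1}$. For $\theta>0$, let $E(r)=(1+\alpha r)^\theta+(1+\beta r)^\theta-1$. Then
$$-\frac{dH}{dr}=\frac{\alpha}{(1+\alpha r)^2}-\alpha(1+\alpha r)^{\theta-1}E(r)^{-1-1/\theta},$$
and $-d(F_Y-H)/dr$ is obtained by interchanging $\alpha$ and $\beta$. On $(-1/\max(\alpha,\beta),\infty)$ the function $E$ is strictly increasing and has a simple zero $r^*<0$. Both derivatives therefore continue analytically from $(0,\infty)$ to $(r^*,\infty)$. Both blow up at $r^*$ with order $1+1/\theta$.

For $\theta=0$ we have $-dH/dr=\alpha\beta r(1+\alpha r)^{-2}(1+\beta r)^{-1}$, with the symmetric formula for $F_Y-H$. The two derivatives are analytic to the right of $r^*=-1/\max(\alpha,\beta)$. Their orders at $r^*$ are $1$ and $2$ if $\alpha\ne\beta$, and both equal $3$ if $\alpha=\beta$.

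By uniqueness of analytic continuation, the two triples have the same $r^*$ and the same orders. Since $\theta_1<\theta_2$, this leaves only $\theta_1=0$ and $\theta_2=1/2$. Then $F_Y$ is rational in $r$, and so is $E_2^2=(F_2+G_2-F_Y)^{-1}$. But with $c=\sqrt{\alpha_2}+\sqrt{\beta_2}$ we have $E_2^2=c^2r-2c\sqrt r+O(1)$ as $r\to\infty$, which no rational function satisfies.

\medskip\emph{Case 3: both margins are log-Student-$t$.} Let $\nu$ and $\nu'$ be their degrees of freedom. After interchanging $T$ and $C$ if necessary, $\nu\ge\nu'$. Let $x\to\infty$, and put $y=\bar F_j$ and $z=\bar G_j$. Then $y\sim cx^{-\nu}$ and $z\sim c'x^{-\nu'}$ with constants that do not depend on $j$. Hence $y/z\to k\in[0,\infty)$, and $k>0$ exactly when $\nu=\nu'$.

The two triples have the same value of $K=S$. They also have the same subdensities, and their marginal densities are asymptotically equal. Hence $p_1/p_2\to1$ and $q_1/q_2\to1$, where $p_j$ and $q_j$ are evaluated at $(F_j(t),G_j(t))$. Write $[W]=\lim_{x\to\infty}(-\log W)/\log x$. For each family we give limits that must agree for the two triples and that determine $\theta$. This contradicts $\theta_1\ne\theta_2$.

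\begin{itemize}
\item \emph{Frank and Clayton.} The ratio $K/(yz)$ tends to the copula density at $(1,1)$. This equals $\theta/(1-e^{-\theta})$ and $1+\theta$ respectively, and both are strictly increasing in $\theta$.

\item \emph{Gumbel(180).} Here $[K]=(\nu^\theta+\nu'^\theta)^{1/\theta}$, which is strictly decreasing in $\theta$.

\item \emph{Rotations by $90$ degrees.} Here $K=y-\C_\theta(y,1-z)$, with $\C_\theta$ the unrotated copula. For Clayton, $K\sim y^{1+\theta}z$, so $[K]=(1+\theta)\nu+\nu'$. For Gumbel, $K\sim yz^\theta|\log y|^{1-\theta}/\theta$, so $[K]=\nu+\theta\nu'$. For the rotations by $270$ degrees, interchange $(y,\nu)$ and $(z,\nu')$.

\item \emph{Clayton(180).} The limit of $K/y$ is $0$ for $\theta=0$, and $(1+k^\theta)^{-1/\theta}>0$ for $\theta>0$. This determines $\theta$ when $k>0$. When $k=0$ and $\theta>0$, we have $q=(K/z)^{1+\theta}$ and $K\sim y$, so $[q]=(1+\theta)(\nu-\nu')$.

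\item \emph{Gumbel.} Put $L=-\log(1-y)\sim y$, $w=-\log(1-z)\sim z$ and $n'=\{1+(L/w)^\theta\}^{1/\theta}$. Then $K=y-(e^{-w}-e^{-wn'})$. When $k>0$, this gives $K/y\to1-\{(1+k^\theta)^{1/\theta}-1\}/k$, which is strictly increasing in $\theta$. When $k=0$, the limit of $K/y$ is $0$ for $\theta=1$ and $1$ for $\theta>1$. In the latter case, \eqref{gum} with the arguments interchanged gives $q\sim(1-1/\theta)(y/z)^\theta$, so $[q]=\theta(\nu-\nu')$.

\item \emph{Gaussian.} Put $a=\Phi^{-1}(1-y)$ and $b=\Phi^{-1}(1-z)$. Then $a^2\sim2\nu\log x$ and $b/a\to\eta=\sqrt{\nu'/\nu}\in(0,1]$. From $p=\Phi\{(\theta a-b)/\sqrt{1-\theta^2}\}$ and the symmetric formula for $q$,
$$[p]=\nu\,\frac{\{\max(\eta-\theta,0)\}^2}{1-\theta^2},\qquad [q]=\nu\,\frac{(1-\theta\eta)^2}{1-\theta^2}.$$
The first is positive and strictly decreasing on $(-1,\eta)$, and zero on $[\eta,1)$. The second is strictly increasing on $[\eta,1)$. Together they determine $\theta$.
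\end{itemize}

\emph{Negative Clayton parameters.} Suppose that $\theta_1\in[-1,0)$. This copula vanishes near $(0,0)$, so $F_1=H$ and $G_1=F_Y-H$ for small $t$. If also $\theta_2<0$, the two triples have the same margins near $0$, and hence everywhere by analyticity. Then \eqref{clay}, in the form $S/(\bar F\bar G)\to1+\theta$, remains valid and gives $\theta_1=\theta_2$. If $\theta_2\ge0$, then $F_Y$ is analytic on $(0,\infty)$. The identity $F_Y=F_1+G_1$ then extends to all $t$, which is absurd as $t\to\infty$. \hfill$\Box$

\bigskip
The counterexamples in Theorem \ref{semi} rest on the following construction.

\begin{Lemma}\label{constr}
Let $\C$ be regular, with a positive continuous density $c$ such that $c(u',v)/c(u,v)$ is strictly increasing in $v$ whenever $u'>u$. Let $F$ and $F_1$ have positive continuous densities on $(0,\infty)$, with $\bar F/\bar F_1$ strictly decreasing to $0$. Suppose that, for each $v\in(0,1)$, the function
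$$g_v(t)=p(F(t),v)\,f(t)/f_1(t)$$
increases strictly from $0$ and then decreases strictly to $0$. Then there are continuous distribution functions $G$ and $G_1$ such that $(\C,F,G)$ is equivalent to independent censoring with margins $F_1$ and $G_1$.
\end{Lemma}

\noindent{\bf Proof.}
Define
$$M_v(t)=\frac{K(F(t),v)}{\bar F_1(t)}=\frac1{\bar F_1(t)}\int_t^\infty g_v\,dF_1,\qquad\text{so that}\quad M_v'=\frac{f_1}{\bar F_1}(M_v-g_v).$$
The function $\bar F_1(t)\{M_v(t)-g_v(t)\}=\int_t^\infty\{g_v(s)-g_v(t)\}\,dF_1(s)$ starts at $1-v>0$. It decreases strictly up to the mode of $g_v$, and it is negative from the mode onwards. So it has a single zero $t(v)$, at which it changes sign. This zero is the maximizer of $M_v$, and the sign change shows that it is continuous in $v$.

The assumption on $c$ implies that $p(u',v)/p(u,v)$ is strictly increasing in $v$ for $u'>u$. Indeed, the $v$-derivative of its logarithm is $c(u,v)/p(u,v)-c(u',v)/p(u',v)$, and $p(u,v)/c(u,v)=\int_v^1c(u,w)/c(u,v)\,dw$ is strictly increasing in $u$. Hence $M_v(t)/g_v(t)$ is strictly increasing in $v$, and so is $t(v)$. Moreover, $1-v\le M_v(t(v))\le(\bar F/\bar F_1)(t(v))$, so $t(v)\to0$ as $v\to0$.

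Let $G$ be the inverse of $t(\cdot)$ on $(0,\tau)$, where $\tau=t(1-)$, and let $G=1$ from $\tau$ onwards. Put
$$\bar G_1(t)=M_{G(t)}(t)=\max_sM_{G(t)}(s)\quad(0<t<\tau),$$
and $\bar G_1=0$ from $\tau$ onwards. This function is continuous and nonincreasing on $(0,\tau)$, and it tends to $1$ at $0$. It tends to $0$ at $\tau$, because $M_v\le\min(\bar F,1-v)/\bar F_1$. Finally,
$$K(F,G)=\bar F_1\bar G_1,\qquad f\,p(F,G)=f_1g_G=f_1M_G=f_1\bar G_1 .$$
By \eqref{obs}, the two triples are equivalent. \hfill$\Box$

\bigskip\noindent{\bf Proof of Theorem \ref{semi}.}
The first row follows from Theorem \ref{ident}(ii)(a) and Lemma \ref{fam}.

\medskip\emph{Gumbel copula, log-normal margin.} Consider two equivalent triples. If $\theta_1=\theta_2$, they coincide by Theorem \ref{comp}(i) and analyticity of $F_j$. If $\theta_1<\theta_2$, Theorem \ref{comp}(ii) shows that $F_1\ne F_2$ and that $F_1\le F_2$ near $0$. Hence $\sigma_1<\sigma_2$, or $\sigma_1=\sigma_2$ and $\mu_1>\mu_2$. In both cases $f_1/f_2=O(t^c)$ as $t\to0$, for some $c>0$. Equality of the subdensities gives $p_2(F_2,G_2)\le f_1/f_2=O(t^c)$. On the other hand, \eqref{gum} shows that for small $t$ and some $c',c''>0$,
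$$p_2(F_2,G_2)\ge p_2(F_2,1/2)\ge c'|\log F_2|^{1-\theta_2}\ge c''|\log t|^{2-2\theta_2}.$$
This is a contradiction.

\medskip
For the negative entries, we use the Weibull pair $\bar F(t)=e^{-t}$, $\bar F_1(t)=e^{-(1-k)t}$ with $0<k<1$. We use the log-normal pair $F=\Phi(z)$, $F_1=\Phi(z-a)$ with $z=\log t$ and $a>0$. The ratio $f/f_1$ is proportional to $e^{-kt}$ and to $e^{-az}$ respectively, and $\bar F/\bar F_1$ decreases strictly to $0$.

The condition on $c$ in Lemma \ref{constr} is immediate for the Gaussian copula with $\theta>0$. For an Archimedean copula it holds when $(\psi^{-1})''$ is strictly log-convex. This function is proportional to $(1+s)^{-2-1/\theta}$ for Clayton with $\theta>0$, and to $e^{-\sqrt s}(s^{-1}+s^{-3/2})$ for Gumbel with $\theta=2$. Both are strictly log-convex. It remains to check the shape of $g_v$.

\medskip\emph{Gaussian and Clayton copulas, $\theta>0$.} In both cases, $\log p(\Phi(z),v)$ is strictly increasing and strictly concave in $z$, and it is of order $-z^2$ as $z\to-\infty$. For the Gaussian copula this holds because $p$ is $\Phi$ applied to an increasing affine function of $z$. For the Clayton copula,
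$$p=1-\{1+(v^{-\theta}-1)e^{\theta\ell}\}^{-1-1/\theta},\qquad\ell=\log u.$$
As a function of $\ell\in\mathbb R$, this is a distribution function with a log-concave density, so it is log-concave. It is of order $e^{\theta\ell}$ as $\ell\to-\infty$, and $\ell=\log\Phi(z)$ is strictly concave in $z$.

For the log-normal pair, $\log g_v$ is therefore strictly concave in $z$. For the Weibull pair it is strictly concave in $t$, because $\Phi^{-1}(1-e^{-t})$ is concave. In both cases $g_v\to0$ at both ends, so Lemma \ref{constr} applies.

\medskip\emph{Gumbel copula, Weibull margin.} Take $\theta=2$ and $k=10^{-3}$, and use the notation of \eqref{gum} with $u=1-e^{-t}$. Since $B\to0$ as $t\to0$, we have $g_v\to0$ at both ends. Further, $\partial/\partial t=\{(e^L-1)/L\}D$, so $(\log g_v)'=J-k$, where
$$J=\frac{e^L-1}{L}\,\frac{DB}{e^B-1},\qquad DB=\frac{(n-1)(Ln+n+1)}{n^2}.$$
Using $DL=-L$ and $Dn=n-1/n$, we obtain
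\begin{align*}
D\log\frac{e^L-1}L&\le-\frac L2,\\
D\log DB&=\frac{n+1}n+\frac{n-1/n-L/n}{Ln+n+1}-2+\frac2{n^2}\le\frac2{n^2},\\
D\log(e^B-1)&>DB\ge1-\frac1{n^2}.
\end{align*}
Hence $D\log J<3/n^2-1-L/2$, which is negative if $n\ge\sqrt3$ or $L\ge4$. If instead $n<\sqrt3$ and $L<4$, then $B\le5(n-1)<4$ and $DB\ge0.9(n-1)$, so that $J\ge0.9/(5e^4)>k$. Thus $J$ has a negative derivative wherever $J=k$. So $(\log g_v)'$ changes sign exactly once, and Lemma \ref{constr} applies.

\medskip\emph{Gumbel(180).} For the Weibull margin, use \eqref{exc} with $\theta_1=1$. For the log-normal margin, take $\theta=2$ and $a=1/4$, and let $z$ be the time variable. Put $\Lambda=-\log(1-\Phi)$, $m=\Lambda'$ and $I(z)=\log\{m(z)/m(z-a)\}>0$, and define
$$\Lambda_C=\Lambda\,(e^{2I}-1)^{1/2}.$$
We first show that $\Lambda_C$ increases from $0$ to $\infty$.

For a standard normal $Z$, we have $d:=(\log m)'=m-z=E(Z-z\mid Z>z)>0$ and $W:=-d'=1-md=\mathrm{Var}(Z\mid Z>z)\in(0,1)$. Since $d$ is decreasing,
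$$E\{(Z-z)^2\mid Z>z\}=\frac{2}{1-\Phi(z)}\int_z^\infty d(s)\{1-\Phi(s)\}\,ds\le2d(z)^2.$$
So $W\le\min(1,d^2)\le d$. In particular $(\log d)'\ge-1$, whence $d\le e^ad(z)$ on $[z-a,z]$. From $I=\int_{z-a}^zd$ and $-I'=\int_{z-a}^zW$ we get
$$-I'\le I\le ae^ad(z),\qquad -I'\le e^ad(z)\,I.$$
Also $m(s)\le m(z)e^{-d(z)(z-s)}$ for $s\le z$, so $m/\Lambda\ge d$. Using $(1-e^{-2I})^{-1}\le1+1/(2I)$, we conclude that
$$(\log\Lambda_C)'=\frac m\Lambda+\frac{I'}{1-e^{-2I}}\ge\big\{1-(a+\tfrac12)e^a\big\}\,d\ge0.03\,(\log m)'.$$
As $m$ increases from $0$ to $\infty$, so does $\Lambda_C$.

The Gumbel(180) triple with cumulative hazards $\Lambda$ and $\Lambda_C$ has $\Lambda_Y=\Lambda e^I$. By \eqref{csh}, its cause-specific hazard for $T$ is $m(z-a)$, which is the hazard of $F_1$. The function $\Lambda_Y(z)-\Lambda(z-a)$ is its cumulative cause-specific hazard for $C$, so it is nondecreasing. It tends to infinity, since it exceeds $\Lambda(z)-\Lambda(z-a)$. Let $G_1$ have this cumulative hazard. Independent censoring with margins $F_1$ and $G_1$ then has the same two cause-specific hazards, and so it is equivalent. \hfill$\Box$

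\bigskip\noindent{\bf Proof of Theorem \ref{gen}.}
Consider two equivalent triples with generators $\psi_1,\psi_2\in\Psi$. For $t<\tau$, \eqref{obs} reads
$$H(t)=\int_0^t\frac{\psi_j'(\bar F_j(s))}{\psi_j'(S(s))}\,dF_j(s).$$
The integrand tends to one as $s\to0$. So $F_1\sim H\sim F_2$, and (D2) gives $F_1=F_2=F$. The two integrands are continuous and $F$ is strictly increasing, so they coincide. With $R=\psi_1'/\psi_2'$, which is continuous on $(0,1]$, this means that
$$R(\bar F(t))=R(S(t))\qquad(0<t<\tau).$$
The function $S$ decreases strictly and continuously from $1$ to $0$ on $[0,\tau)$. Since $G(t)>0$, we have $S<\bar F<1$ on $(0,\tau)$. Hence $\chi=\bar F\circ S^{-1}$ is continuous on $(0,1)$, with $s<\chi(s)<1$ and $R\circ\chi=R$. The iterates of any $s\in(0,1)$ under $\chi$ increase to $1$, because $\chi$ has no fixed point in $(0,1)$. Therefore $R(s)=R(1)$ for all $s$.

The generators are thus proportional, and they define the same copula. Finally, $\psi(\bar G)=\psi(S)-\psi(\bar F)$ determines $G$ on $[0,\tau)$, and $G=1$ from $\tau$ onwards. \hfill$\Box$

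\end{document}
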